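\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\fn{{\mathfrak n}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bz{{\mathbf z}}
\def\bt{{\mathbf t}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\bf Thom-Boardman Symbols for Multiplication Maps\\ with Several Factors or Several Variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract} Lin and Wethington proved Varley's conjecture that the Thom-Boardman symbol at the origin of the map multiplying two monic polynomials is given by the Euclidean algorithm. We compute the symbol at every point for any number of factors in one variable, and at every point for two factors in any number of variables. The first answer is a Euclidean algorithm on lattice vectors, which for three factors reduces to a recursion on three integers. The second is a closed formula in terms of the Stern-Brocot tree. We also show that these are the only cases in which the symbol is always determined by the degrees and multiplicities of the irreducible factors.}

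\section{Introduction}

This paper extends the theorem of Lin and Wethington on polynomial multiplication maps to more factors and to more variables.

The symbols of Thom $[8]$ and Boardman $[3]$ measure a singularity by the coranks of a map and of its successive Jacobian extensions. Multiplication maps came into the subject through the study of Gauss maps of theta divisors $[1]$, which led Varley to conjecture their symbols. Wethington $[10]$ proved special cases and an upper bound, and Lin and Wethington $[7]$ proved the conjecture. Wang, Lin and Ge $[9]$ then showed that symbols add under Cartesian products. These results together settle the case of two factors in one variable. For more factors or more variables the differential of the map is well known (see $[4]$), but we know of no earlier computation of the higher entries of the symbol.

We recall the definition, following $[2]$. Let $J$ be a proper ideal of $\C[[x_1,\dots,x_l]]$, and suppose that the Jacobian matrix of a set of generators has rank $\rho$ at the origin. The {\it corank} of $J$ is $l-\rho$. The {\it critical extension} $\Delta J$ is generated by $J$ and the minors of order $\rho+1$ of this matrix. Put $J_1=J$ and $J_{s+1}=\Delta J_s$. The {\it Thom-Boardman symbol} of $J$ is $(i_1,i_2,\dots)$, where $i_s$ is the corank of $J_s$. We omit final zeros.

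Fix $p\ge1$, and let $V_N$ be the space of complex forms of degree $N$ in $p+1$ variables. Fix $k\ge2$ and a vector $m=(m_1,\dots,m_k)$ of positive integers. We study the maps
$$\mu:\PP(V_{N_1})\times\cdots\times\PP(V_{N_k})\rightarrow\PP(V_{\sum m_iN_i}),\qquad (f_1,\dots,f_k)\mapsto f_1^{m_1}\cdots f_k^{m_k}.$$
Ordinary multiplication is the case $m=(1,\dots,1)$. For $p=1$, monic polynomials in one variable $t$ form an affine chart. We write $TB(f_1,\dots,f_k)$ for the symbol of the ideal $I(\mu)$ of the fiber of $\mu$ at the point $(f_1,\dots,f_k)$.

Given two nonnegative integers $a,b$, record the smaller, subtract it from the larger, and repeat. Call the recorded sequence $I(a,b)=(I_1(a,b),I_2(a,b),\dots)$. It lists the divisors in the Euclidean algorithm, each repeated as often as the corresponding quotient.

\begin{thm}[Lin and Wethington $\lbrack7\rbrack$]
For $p=1$, $k=2$ and $m=(1,1)$, we have $TB(t^n,t^r)=I(n,r)$.
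\end{thm}

Here is the algorithm for $k$ factors. Let $n=(n_1,\dots,n_k)$ be a vector of nonnegative integers. Define the {\it degree} of $a\in\Z^k$ by $d(a)=\sum a_in_i$, and put $W=\Q^k/\Q m$. Let $S\subset\Z^k$ be a finite set that spans $W$. A {\it minimal basis} of $S$ is a set $B$ of $k-1$ elements of $S$ that is a basis of $W$ and, subject to this, has the least total degree. For $b\in S$ write $b=\sum_{g\in B}b_g\,g$ in $W$, and set
\begin{equation}
S^+=S\cup\{\,b-g\ :\ b\in S,\ g\in B,\ b_g\ne0\,\}\subset\Z^k.
\end{equation}
Start with the standard basis $S_1=\{e_1,\dots,e_k\}$. At step $s$, choose any minimal basis $B_s$ of $S_s$ and put $S_{s+1}=S_s^+$. Define
$$E(n)=(E_1(n),E_2(n),\dots),\qquad E_s(n)=\sum_{g\in B_s}d(g).$$
For $k=2$ this is $I(n_1,n_2)$. Finally let $\lambda(d)=\binom{d+p}{p}-1$.

\begin{thm}
Let $k$ and $m$ be arbitrary.
\begin{enumerate}
\item[(a)] Let $p=1$. For $c\in\PP^1$, let $n(c)$ be the vector of the orders of vanishing of $f_1,\dots,f_k$ at $c$. Then
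$$TB(f_1,\dots,f_k)=\sum_{c\in\PP^1}E(n(c)).$$
\item[(b)] Let $p$ be arbitrary, and let $P$ be a nonconstant form. The $s$-th entry of $TB(P^{n_1},\dots,P^{n_k})$ is $\sum_{g\in B_s}\lambda\bigl(d(g)\deg P\bigr)$.
\end{enumerate}
\end{thm}

In particular $E(n)$ does not depend on the choice of the bases $B_s$. For fixed $k$ and $m$ it can be computed in time polynomial in $\sum n_i$ (Proposition 3.2). For three factors it is enough to keep three integers.

\begin{thm}
For $k=3$ and every $m$, the sequence $E(n_1,n_2,n_3)$ is recorded by the following procedure, started at $(x,y,z)=(n_1,n_2,n_3)$.
\begin{enumerate}
\item[(1)] Reorder so that $x\ge y\ge z$. Record $y+z$.
\item[(2)] Replace $y$ by $\min(y,x-y)$ and $z$ by $\min(z,x-z)$, and exchange them if necessary so that $y\ge z$. Record $y+z$. Replace $x$ by $x-y$.
\item[(3)] If $x\ge2z$, go to $(2)$. Otherwise record $2x-y-z$, replace $(x,y,z)$ by $(x-y,\,y-z,\,2z-x)$, and go to $(1)$.
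\end{enumerate}
\end{thm}

For example, $E(3,2,1)=(3,2,2)$ and $E(13,5,4)=(9,9,7,1,1,1)$.

In several variables, the contributions of the different irreducible factors are no longer independent. For positive integers $a,b$ define a word $w(a,b)$ in the letters $L,R$ as follows. It is empty if $a=b$, it is $L\,w(a-b,b)$ if $a>b$, and it is $R\,w(a,b-a)$ if $a<b$. This word describes the path to $a/b$ in the Stern-Brocot tree.

\begin{thm}
Let $k=2$, and let $p$ and $m$ be arbitrary. Let $P_1,P_2,\dots$ be the distinct common irreducible factors of $f_1$ and $f_2$, with multiplicities $a_j$ in $f_1$ and $b_j$ in $f_2$. The $s$-th entry of $TB(f_1,f_2)$ is
$$\sum_{\omega\in\{L,R\}^{s-1}}\lambda\Bigl(\ \sum_{j\,:\ w(a_j,b_j)\text{ begins with }\omega}I_s(a_j,b_j)\,\deg P_j\Bigr).$$
\end{thm}

For example, for forms in three variables $x,y,z$ we get $TB(x^2y^2,xy)=(5,5)$, but $TB(x^2y,xy^2)=(5,4)$.

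The {\it factorization type} of $(f_1,\dots,f_k)$ is the list of the degrees of the irreducible factors of $f_1\cdots f_k$, each with its multiplicities in $f_1,\dots,f_k$. By Theorems 1.2 and 1.4, it determines the symbol when $p=1$ or $k=2$. This cannot be extended to any other pair $(k,p)$.

\begin{thm}
Let $k\ge3$, $p\ge2$ and $N_1,N_2,N_3\ge2$. Then $\mu$ has two points with the same factorization type and different symbols.
\end{thm}

For $k\ge4$ our answer is an algorithm on sets of vectors. We do not know whether it reduces to a recursion on $k$ integers, or whether $E(n)$ is independent of $m$, as it is for $k\le3$.

The obstacle to a direct computation is the number of minors. We avoid them by describing a critical extension as the condition that tangent vectors lift. Every ideal met in the proof of Theorem 1.2 then expresses that certain monomials in the factors, with exponents of both signs, are polynomials. For two factors, the monomials $fg^{-s}$ already appear in $[7]$, as Toeplitz matrices. The rule $(1.1)$ is analogous to the rule for the Nash blowup of a toric variety $[5,6]$, where the bases are taken in the lattice itself and not modulo $m$. Our proofs do not use the results of these papers.

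Section 2 computes the critical extensions at powers of one form. Section 3 proves Theorems 1.2 and 1.3, and Section 4 proves Theorems 1.4 and 1.5.

\section{The Critical Extensions of $I(\mu)$}

Throughout, $A$ is a finite-dimensional local $\C$-algebra with maximal ideal $\fn$, and $A[\eps]$ is the ring of dual numbers over $A$. An ideal $J\subset\C[[x_1,\dots,x_l]]$ defines the functor
$$Z(A)=\{z\in\fn^{\oplus l}: F(z)=0\text{ for all }F\in J\}.$$
For $z\in Z(A)$, let $T_z$ be the set of points of $Z(A[\eps])$ that reduce to $z$ modulo $\eps$. It is the kernel in $A^l$ of the Jacobian matrix evaluated at $z$. Let $T_0$ be this space for $A=\C$, so that $\dim T_0$ is the corank of $J$. Write $\Delta Z$ for the functor of $\Delta J$. The next lemma is a form of the standard description of Fitting ideals.

\begin{lem}
A point $z\in Z(A)$ lies in $\Delta Z(A)$ if and only if reduction modulo $\fn$ maps $T_z$ onto $T_0$.
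\end{lem}

\begin{proof}
Invertible row and column operations over $A$ bring the Jacobian matrix at $z$ to the form $\left(\begin{smallmatrix}I_\rho&0\\0&C\end{smallmatrix}\right)$, where $C$ has entries in $\fn$. The minors of order $\rho+1$ generate the same ideal as the entries of $C$. In these coordinates $T_z=\ker C\subset A^{l-\rho}$ and $T_0=\C^{l-\rho}$. By Nakayama's lemma, $T_z$ maps onto $T_0$ exactly when $\ker C=A^{l-\rho}$, that is, when $C=0$.
\end{proof}

Thus the symbol depends only on the isomorphism class of the functor $Z$. The lemma also gives $\Delta(Z\times Y)=\Delta Z\times\Delta Y$. So the symbol of a product is the sum of the symbols, as in $[9,\ \text{Proposition 2.1}]$.

We now describe the functor of $I(\mu)$. Choose a point $o\in\PP^p$ at which none of the given forms vanishes. Let $\OO_0$ be the space of rational functions on $\PP^p$ that are regular and zero at $o$. For an effective divisor $D$ not containing $o$, let $L(D)$ be the space of rational functions with poles bounded by $D$, and let $L_0(D)=L(D)\cap\OO_0$. Then $L(D)=\C\oplus L_0(D)$ and $\dim L_0(D)=\lambda(\deg D)$. Put
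$$U(A)=1+\fn\otimes\OO_0,\qquad U_D(A)=1+\fn\otimes L_0(D).$$
The logarithm identifies the multiplicative group $U(A)$ with the vector space $\fn\otimes\OO_0$. In particular its elements have unique rational powers.

Along a prime divisor, the pole order of an element of $A\otimes\C(\PP^p)$ means the largest pole order of its coefficients in a basis of $A$. We will use three elementary facts.
\begin{enumerate}
\item[(F1)] An element of $U(A)$ lies in $U_D(A)$ if and only if its poles are bounded by $D$. We have $U_DU_E\subset U_{D+E}$ and $U_0=\{1\}$.
\item[(F2)] If $u\in U(A)$ has no pole along a prime divisor $Q$, then no rational power of $u$ has one, by the finite binomial series. Hence multiplication by $u$ preserves pole orders along $Q$.
\item[(F3)] If $D\ne0$ and $o\notin Q$, then some element of $L_0(D)$ has order exactly $-\operatorname{mult}_QD$ along $Q$. Indeed, some form of degree $\deg D$ vanishes at $o$ but not on $Q$.
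\end{enumerate}

Let $D_i$ be the divisor of $f_i$. An $A$-point of $\PP(V_{N_i})$ that reduces to $f_i$ has a unique representative $f_iu_i$ with $u_i\in U_{D_i}(A)$. For $u=(u_1,\dots,u_k)$ and $a\in\Q^k$, write $u^a=\prod u_i^{a_i}$. The functor of $I(\mu)$ is therefore
\begin{equation}
Z(A)=\Bigl\{u\in\prod_iU_{D_i}(A)\ :\ u^m=1\Bigr\}.
\end{equation}
For such $u$, the element $u^a$ depends only on the class of $a$ in $W$.

For the rest of this section let $f_i=P^{n_i}$, and let $\Pi$ be the divisor of $P$. Write $\langle S\rangle$ for the monoid generated by a set $S\subset\Z^k$. Call a finite set $S$ {\it admissible} if $d\ge0$ on $S$ and $e_1,\dots,e_k\in\langle S\rangle$. For admissible $S$ put
$$Z_S(A)=\{u\in U(A)^k\ :\ u^m=1,\ \ u^a\in U_{d(a)\Pi}(A)\text{ for all }a\in S\}.$$
By (F1), {\it $Z_S$ depends only on $\langle S\rangle$}, and it is a closed subfunctor of $Z=Z_{S_1}$.

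\begin{prop}
Let $S$ be admissible, with a minimal basis $B$. Then $S^+$ is admissible, the space $T_0$ of $Z_S$ is isomorphic to $\bigoplus_{g\in B}L_0(d(g)\Pi)$, and
$$\Delta Z_S=Z_{S^+}.$$
\end{prop}

\begin{proof}
If $b\in S$ and $b_g\ne0$, then replacing $g$ by $b$ in $B$ gives another basis of $W$. By minimality,
\begin{equation}
b_g\ne0\quad\Longrightarrow\quad d(b)\ge d(g).
\end{equation}
So $S^+$ is admissible.

Let $u\in Z_S(A)$. A point of $U(A[\eps])^k$ over $u$ has coordinates $u_i(1+\eps\varphi_i)$ with $\varphi_i\in A\otimes\OO_0$. Its $a$-th power is $u^a+\eps u^a\varphi(a)$, where $\varphi(a)=\sum a_i\varphi_i$. Hence $T_u$ consists of the $\Q$-linear maps $\varphi:W\rightarrow A\otimes\OO_0$ such that
$$u^b\varphi(b)\in A\otimes L_0(d(b)\Pi)\qquad\text{for all }b\in S.$$
Such a map is determined by the elements $\psi_g=u^g\varphi(g)$ for $g\in B$. This identifies $T_u$ with the submodule of the free $A$-module
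$$M_A=\bigoplus_{g\in B}A\otimes L_0(d(g)\Pi)$$
defined by the conditions
\begin{equation}
\sum_{g\in B}b_g\,u^{b-g}\,\psi_g\in A\otimes L_0(d(b)\Pi)\qquad\text{for all }b\in S.
\end{equation}
If $A=\C$, then $u=(1,\dots,1)$, and $(2.3)$ holds automatically by $(2.2)$. Thus $T_0=M_\C$.

By Lemma 2.1 and Nakayama's lemma, $u\in\Delta Z_S(A)$ if and only if $T_u=M_A$. Testing $(2.3)$ on one summand at a time, we see that this means
\begin{equation}
u^{b-g}\,L_0(d(g)\Pi)\subset A\otimes L_0(d(b)\Pi)\qquad\text{whenever }b_g\ne0.
\end{equation}
It remains to check that, for each such pair $(b,g)$, condition $(2.4)$ is equivalent to $u^{b-g}\in U_{d(b-g)\Pi}(A)$.

If $d(g)=0$, then $u^g=1$ and $L_0(d(g)\Pi)=0$, so both conditions hold. Suppose $d(g)>0$. The second condition clearly implies the first. Conversely, the first condition and (F3) bound the poles of $u^{b-g}$ by $(d(b)-d(g))\Pi$ along every prime divisor not containing $o$. Along the other prime divisors $u^{b-g}$ has no pole. Now (F1) gives the second condition.
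\end{proof}

Theorem 1.1 follows at once. Let $k=2$ and $\langle S\rangle=\langle a,b\rangle$, where $a,b$ is a basis of $\Z^2$ with $d(a)\ge d(b)$. Both coordinates of $m$ in this basis are positive, so $a$ is a nonzero multiple of $b$ in $W$. Applying Proposition 2.2 to the set $\{a,b\}$ with $B=\{b\}$ gives the monoid $\langle a-b,b\rangle$. This is one step of the subtractive Euclidean algorithm.

\section{Proofs of Theorems 1.2 and 1.3}

\subsection{Proof of Theorem 1.2}

By Proposition 2.2 and induction, the functor of the $s$-th ideal $J_s$ at the point $(P^{n_1},\dots,P^{n_k})$ is $Z_{S_s}$. Its corank is $\sum_{g\in B_s}\lambda(d(g)\deg P)$. This proves (b).

Now let $p=1$, and choose the coordinate $t$ so that $o=\infty$. Partial fractions give
$$\OO_0=\bigoplus_{c\in\C}(t-c)^{-1}\C[(t-c)^{-1}].$$
Taking logarithms, we see that every $v\in U(A)$ is uniquely a finite product $\prod_cv_c$, where $v_c\in U(A)$ has no pole outside $c$. Each map $v\mapsto v_c$ is a homomorphism. By (F2), $v$ and $v_c$ have the same pole order at $c$.

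It follows that the functor $(2.1)$ is the product, over the roots $c$ of $f_1\cdots f_k$, of the functors attached to the points $\bigl((t-c)^{n_1(c)},\dots,(t-c)^{n_k(c)}\bigr)$. Since $\lambda(d)=d$ for $p=1$, part (b) shows that the factor at $c$ has symbol $E(n(c))$. Adding the symbols proves (a). \qed

\medskip

The first Euclidean division has a closed form for every $k$.

\begin{cor}
Let $n_1\ge\cdots\ge n_k$ with $n_2>0$, and let $q=\lfloor n_1/n_2\rfloor$. Then
$$E_1=\cdots=E_q=n_2+\cdots+n_k,\qquad E_{q+1}=\sum_{j=2}^k\min\bigl(n_j,\ n_1-(q-1)n_2-n_j\bigr).$$
\end{cor}

\begin{proof}
We claim that for $0\le s\le q$ the nonzero elements of $S_{s+1}$ are $e_2,\dots,e_k$ and the vectors $e_1-\sigma$, where $\sigma=\sum_{j\ge2}\sigma_je_j$ has nonnegative integer entries with sum $|\sigma|\le s$. If this holds for some $s<q$, then every such $e_1-\sigma$ has degree at least $n_2$. So we may take $B_{s+1}=\{e_2,\dots,e_k\}$. The $e_j$-coordinate of $e_1-\sigma$ in $W$ is $-m_j/m_1-\sigma_j\ne0$. This proves the claim by induction, and gives the first $q$ entries.

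Put $x=e_1-(q-1)e_2$, $t_j=x-e_j$ and $h=d(x)/2<n_2$. For $j\ge2$, let $g_j$ be whichever of $e_j,t_j$ has smaller degree, with either choice in case of a tie. Then $d(g_j)\le h$. The vector $m$ has positive coordinates in the basis $x,e_2,\dots,e_k$, so its $x$-coordinate in the basis $x,g_2,\dots,g_k$ is positive. Hence $g_2,\dots,g_k$ is a basis of $W$.

To see that this basis is minimal, it suffices to show that each $b\in S_{q+1}$ lies in the span in $W$ of the $g_j$ with $d(g_j)\le d(b)$. This is clear if $d(b)\ge h$. If $d(b)<h$, then $b$ is $0$, or $b=e_j=g_j$ for some $j$, or $b=e_1-\sigma$ with $|\sigma|=q$. In the last case
$$b=t_2+\sum_j\sigma_j(t_j-t_2),\qquad d(t_j-t_2)\ge0.$$
Every $t_j$ that occurs here has $d(t_j)\le d(b)<h$, and so equals $g_j$.
\end{proof}

The sets $S_s$ can be large, but most of their elements can be discarded.

\begin{prop}
Let $N=\sum n_i\ge1$. Then $E_s(n)=0$ for $s>N^3$. For fixed $k$ and $m$, the sequence $E(n)$ can be computed in time polynomial in $N$.
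\end{prop}

\begin{proof}
Take $p=1$, and let $(R,\mathfrak m)$ be the local algebra of the fiber at $(t^{n_1},\dots,t^{n_k})$. The first $N$ power sums of the roots of $\prod f_i^{m_i}$ vanish in $R$. They are weighted homogeneous of degrees $1,\dots,N$ in the $N$ coefficients of the monic polynomials $f_i$. The product has at most $N$ distinct roots, so by the Vandermonde determinant these power sums vanish simultaneously only at the origin. They therefore define a graded Artinian complete intersection, whose top degree is less than $N^2$. Hence $\mathfrak m^{N^2}=0$.

Suppose $E_s=i>0$. Present the $s$-th algebra as $\C[[x_1,\dots,x_i]]/J$, where $J$ has order at least $2$ and at most $N^2$. The critical extension adjoins all first partial derivatives, which lowers the order by one. So the corank drops within $N^2$ steps. Since $E_1\le N$, the first assertion follows.

Every $u\in Z(A)$ comes from a homomorphism $R\rightarrow A$. Thus $u^a=\exp(\sum a_i\log u_i)$ is a polynomial in $a$ of degree less than $N^2$. For vectors $a$ of one degree $\delta$, the condition $u^a\in A\otimes L(\delta\Pi)$ is therefore linear in the vector of monomials $(a^\alpha)_{|\alpha|<N^2}$. At each step we keep $e_1,\dots,e_k$ and, for each $\delta\le N$, a maximal set of elements of degree $\delta$ whose vectors of monomials are linearly independent. This leaves $Z_S$ unchanged, and retains at most $k+(N+1)N^{2k}$ vectors. The largest absolute value of their entries at most doubles at each step. So the algorithm takes at most $N^3$ steps, each consisting of linear algebra of polynomial size.
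\end{proof}

\subsection{Proof of Theorem 1.3}

Since $Z_S$ depends only on $\langle S\rangle$, we may apply Proposition 2.2 at each step to any finite generating set of the current monoid. We follow the procedure with a basis $\bx,\by,\bz$ of $\Z^3$ whose degrees are $x,y,z$. Write $m=\alpha\bx+\beta\by+\gamma\bz$, and consider the condition
\begin{equation}
\alpha,\ \ \alpha+\beta,\ \ \alpha+\gamma,\ \ \alpha+\beta+\gamma\ >0,\qquad(\beta,\gamma)\ne(0,0).
\end{equation}
It is symmetric in $\by$ and $\bz$. The {\it flip} $\by\mapsto\bx-\by$ replaces $(\alpha,\beta,\gamma)$ by $(\alpha+\beta,-\beta,\gamma)$. The substitution $\bx\mapsto\bx-\by$ replaces it by $(\alpha,\alpha+\beta,\gamma)$. Both operations preserve $(3.1)$.

Under $(3.1)$, the vectors $\by,\bz$ form a basis of $W$. In this basis $\bx-\by$ and $\bx-\bz$ have coordinates $-(\alpha+\beta,\gamma)/\alpha$ and $-(\beta,\alpha+\gamma)/\alpha$. So the rule $(1.1)$, applied to $\{\by,\bz,\bx-\by,\bx-\bz\}$ with $B=\{\by,\bz\}$, gives the monoid
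\begin{equation}
M(\bx,\by,\bz)=\langle\,\by,\ \bz,\ \bx-2\by,\ \bx-\by-\bz,\ \bx-2\bz\,\rangle.
\end{equation}

Put $\bt_j=\bx-\by+j(\by-\bz)$, so that $\bt_0=\bx-\by$ and $\bt_1=\bx-\bz$. Say that a monoid has {\it type I} for $(\bx,\by,\bz)$ if it equals $\langle\by,\bz,\bt_0,\bt_1\rangle$. Say that it has {\it type II} if $y\ge z$ and it is generated by $\by,\bz,\bt_0,\bt_1,\bt_2$ and finitely many further $\bt_j$ with $j\ge3$. If $y\ge z$, the monoid $(3.2)$ has type II for $(\bx-\by,\by,\bz)$.

We prove by induction that the current monoid is $\langle\bx,\by,\bz\rangle$ on entering (1), has type I on leaving (1), and has type II on entering (3). We also prove that $(3.1)$ holds throughout, and that each recorded number is the degree of a minimal basis.

\medskip

{\it Step (1).} The monoid $\langle\bx,\by,\bz\rangle$ contains $e_1,e_2,e_3$, so $\alpha,\beta,\gamma>0$, and $(3.1)$ holds. The set $\{\by,\bz\}$ is a minimal basis, of degree $y+z$. Both coordinates of $\bx$ are nonzero, so the new monoid has type I.

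\medskip

{\it Step (2) from type I.} Flips do not change the four generators. After the flips and the exchange prescribed in (2), we have $z\le y\le x/2$. Then $\{\by,\bz\}$ is a minimal basis, and the new monoid is $(3.2)$.

\medskip

{\it Step (2) from type II, with $x\ge2y$.} The set $\{\by,\bz\}$ is a minimal basis, because $d(\bt_j)\ge x-y\ge y$. The new monoid contains $(3.2)$. Let $\bt_j'$ be the vectors attached to the triple $(\bx-\by,\by,\bz)$. Then $\bt_j-\by=\bt_j'$ and $\bt_j-\bz=\bt_{j+1}'$. For $j\ge1$ the $\bz$-coordinate of $\bt_j$ is $-(\gamma+j\alpha)/\alpha\ne0$, so $\bt_j$ is the sum of $\bz$ and a new generator. Also $\bt_0=\bt_0'+\by$. Hence the new monoid has type II for $(\bx-\by,\by,\bz)$.

\medskip

{\it Step (2) from type II, with $2z\le x<2y$.} The generators $\bt_0,\bz$ have degree at most $x/2$, and all the others have degree at least $x/2$. So $\{\bt_0,\bz\}$ is a minimal basis. By $(3.2)$ for the flipped triple, the four generators $\by,\bz,\bt_0,\bt_1$ produce $M(\bx,\bt_0,\bz)$. This monoid contains $\bt_1$, $\bt_1-\bz$ and $\bt_1-\bt_0=\by-\bz$. Since $\bt_j=\bt_1+(j-1)(\by-\bz)$, it also contains $\bt_j$, $\bt_j-\bz$ and $\bt_j-\bt_0$ for all $j\ge2$. So it is the whole new monoid, and it has type II for the triple obtained at the end of (2).

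\medskip

{\it Step (3) with $x<2z$.} Now $\{\bt_0,\bt_1\}$ is a minimal basis, of degree $2x-y-z$. The first four generators produce $M(\bx,\bt_0,\bt_1)$. For $j\ge2$, the generator $\bt_j=j\bt_1-(j-1)\bt_0$ produces $j(\by-\bz)$ and $(j-1)(\by-\bz)$. In particular $\bt_2$ produces $\by-\bz$. Since $\bt_1=\bt_0+(\by-\bz)$, the new monoid is generated by
$$\bt_0=\bx-\by,\qquad \by-\bz,\qquad \bx-2\bt_1=2\bz-\bx.$$
These vectors form a basis of $\Z^3$, so we are back at (1). This completes the induction. \qed

\section{Proofs of Theorems 1.4 and 1.5}

\subsection{Lifting a common factor}

We first show that a greatest common divisor deforms whenever the relations that it gives deform. A {\it lift} of a complex form is a form of the same degree over $A$ that reduces to it modulo $\fn$.

\begin{lem}
Let $f=\gamma f'$ and $h=\gamma h'$ be nonzero forms, where $f'$ and $h'$ are coprime, and let $e=\deg\gamma$. Let $F,H$ be lifts of $f,h$. Suppose that for every $\ell\in V_e$ there are lifts $R,R'$ of $\ell f',\ell h'$ with $RH=R'F$. Then $F=\Gamma F'$ and $H=\Gamma H'$ for some lifts $\Gamma,F',H'$ of $\gamma,f',h'$.
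\end{lem}

\begin{proof}
We use induction on $\dim A$, the case $A=\C$ being trivial. Choose $\tau\in\fn$ with $\tau\ne0$ and $\tau\fn=0$. The result for $A/(\tau)$ gives lifts $\Gamma,F',H'$ and complex forms $a,b$ with
$$F=\Gamma F'+\tau a,\qquad H=\Gamma H'+\tau b.$$

Fix $\ell$, and take $R,R'$ as in the hypothesis. Over $A/(\tau)$ the form $\Gamma$ is a nonzerodivisor, so $RH'=R'F'$ there. The relations between $F'$ and $H'$ are generated by the Koszul relation, because their Koszul complex consists of flat modules and is exact in positive degrees modulo $\fn$. Hence
$$R=\Lambda F'+\tau c,\qquad R'=\Lambda H'+\tau c'$$
for a lift $\Lambda$ of $\ell$ and complex forms $c,c'$. Substituting in $RH=R'F$ gives
\begin{equation}
\ell\,(f'b-h'a)=\gamma\,(c'f'-ch').
\end{equation}
Taking $\ell$ coprime to $\gamma$, we get $f'b-h'a=\gamma\kappa$ for a form $\kappa$ of degree $\deg f'+\deg h'$. Then $(4.1)$ shows that $\ell\kappa$ lies in the ideal $(f',h')$ for every $\ell\in V_e$.

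We claim that $\kappa\in(f',h')$. This is clear if $f'$ or $h'$ is constant, so assume that neither is. If $p=1$, the ideal contains all forms of degree at least $\deg f'+\deg h'-1$. If $p\ge2$, its quotient ring is Cohen-Macaulay of positive dimension, so a general $\ell\in V_e$ is a nonzerodivisor on it. The claim follows in both cases.

Write $\kappa=f'b'-h'a'$ with $\deg a'=\deg f'$ and $\deg b'=\deg h'$. Then $f'(b-\gamma b')=h'(a-\gamma a')$. Since $f'$ and $h'$ are coprime, we have $a=\gamma a'+\delta f'$ and $b=\gamma b'+\delta h'$ for some $\delta\in V_e$. Therefore
$$F=(\Gamma+\tau\delta)(F'+\tau a'),\qquad H=(\Gamma+\tau\delta)(H'+\tau b').\qedhere$$
\end{proof}

\subsection{Proof of Theorem 1.4}

For effective divisors $D,E$ not containing $o$, and positive integers $\alpha,\beta$, put
$$Z(D,E;\alpha,\beta)(A)=\{(u,v)\in U_D(A)\times U_E(A)\ :\ u^\alpha v^\beta=1\}.$$
This is the functor $(2.1)$ for two factors. Let $G$ be the greatest common divisor of $D$ and $E$. The divisors $D'=D-G$ and $E'=E-G$ have no common component. Let $G_1$ be the part of $G$ supported on the components of $D'$, and let $G_2$ be the part supported on the components of $E'$.

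\begin{prop}
The functor $Z=Z(D,E;\alpha,\beta)$ has $T_0\cong L_0(G)$, and
$$\Delta Z\cong Z(D',G_1;\alpha,\alpha+\beta)\times Z(G_2,E';\alpha+\beta,\beta).$$
\end{prop}

\begin{proof}
Write the points over $z=(u,v)$ as $\bigl(u(1+\eps\beta\varphi),\,v(1-\eps\alpha\varphi)\bigr)$. Then
$$T_z=\{\varphi\in A\otimes\OO_0\ :\ u\varphi\in A\otimes L_0(D),\ \ v\varphi\in A\otimes L_0(E)\}.$$
In particular $T_0=L_0(D)\cap L_0(E)=L_0(G)$. We claim that $z\in\Delta Z(A)$ if and only if
\begin{equation}
u=wu',\quad v=wv'\qquad\text{for some }w\in U_G(A),\ u'\in U_{D'}(A),\ v'\in U_{E'}(A).
\end{equation}

If $(4.2)$ holds, then each $\varphi_0\in L_0(G)$ is the reduction of $\varphi_0/w\in T_z$, and Lemma 2.1 applies.

Conversely, let $z\in\Delta Z(A)$. Let $f,h,\gamma$ be forms with divisors $D,E,G$, and put $F=fu$ and $H=hv$. For a form $\ell$ of degree $\deg\gamma$, we have $\ell/\gamma\in\C\oplus L_0(G)$. By Lemma 2.1, $\ell/\gamma$ is the reduction of some $\varphi\in A\oplus T_z$. Then $R=F\varphi$ and $R'=H\varphi$ satisfy the hypothesis of Lemma 4.1. That lemma gives $F=\Gamma F'$ and $H=\Gamma H'$. Rescale the factors by units of $A$ so that $w=\Gamma/\gamma$ has the value $1$ at $o$. Then $w$, $u'=F'/f'$ and $v'=H'/h'$ satisfy $(4.2)$. This proves the claim.

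The factorization $(4.2)$ is unique. Indeed, for a second one, $u'/u''=v'/v''$ has no poles by (F2), and so equals $1$. Thus $\Delta Z(A)$ is in natural bijection with the set of triples $(w,u',v')$ as in $(4.2)$ that satisfy $w^{\alpha+\beta}u'^{\alpha}v'^{\beta}=1$. This equation says that $w=w_1w_2$, where
$$w_1=u'^{\,-\alpha/(\alpha+\beta)},\qquad w_2=v'^{\,-\beta/(\alpha+\beta)}.$$
The poles of $w_1$ lie on $D'$, and those of $w_2$ lie on $E'$. By (F2), $w\in U_G(A)$ if and only if $w_1\in U_{G_1}(A)$ and $w_2\in U_{G_2}(A)$. The map $(w,u',v')\mapsto\bigl((u',w_1),(w_2,v')\bigr)$ is therefore the required isomorphism.
\end{proof}

We now prove the formula of Theorem 1.4 by induction on $s$, for all $D,E,\alpha,\beta$ at once. For $s=1$ it says that $i_1=\lambda(\deg G)$, which is part of Proposition 4.2.

For $s>1$, the $s$-th entry for $Z$ is the sum of the $(s-1)$-th entries for the two factors of $\Delta Z$. The common components of $D'$ and $G_1$ are those whose word begins with $L$, and their multiplicities are now $(a_j-b_j,b_j)$. For them $I_{s-1}(a_j-b_j,b_j)=I_s(a_j,b_j)$, and the word has lost its first letter. By induction, the first factor contributes exactly the terms in which $\omega$ begins with $L$. In the same way the second factor contributes the terms in which $\omega$ begins with $R$. \qed

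\subsection{Proof of Theorem 1.5}

Let $\ell_1,\ell_2,\ell_3$ be linear forms, and put
$$f_1=\ell_2\ell_3h_1,\qquad f_2=\ell_1\ell_3h_2,\qquad f_3=\ell_1\ell_2h_3,\qquad f_i=h_i\quad(i>3).$$
Here the $h_i$ are products of further linear forms, chosen so that $\deg f_i=N_i$, and all the linear forms used are pairwise non-proportional. The factorization type does not depend on these choices.

By $(2.1)$, $T_0$ consists of the tuples $(\varphi_i)\in\bigoplus L_0(D_i)$ with $\sum m_i\varphi_i=0$. The function $\varphi_i$ has no pole along a factor of $h_i$, because no other $\varphi_j$ has one. Hence $\varphi_i=0$ for $i>3$, and $\varphi_i=q_i\ell_i/(\ell_1\ell_2\ell_3)$ with $q_i\in V_2$ for $i\le3$. The equation becomes
$$m_1q_1\ell_1+m_2q_2\ell_2+m_3q_3\ell_3=0.$$
Its solution space is the direct sum of $T_0$ and the two-dimensional space of solutions for which the $\varphi_i$ are constant. Therefore
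$$i_1=3\dim V_2-\dim\,(\ell_1V_2+\ell_2V_2+\ell_3V_2)-2.$$
The subspace $\ell_1V_2+\ell_2V_2+\ell_3V_2$ of $V_3$ has codimension $\binom p3$ if $\ell_1,\ell_2,\ell_3$ are linearly independent, and codimension $\binom{p+1}3$ if they are dependent. Both cases occur when $p\ge2$, and the two values of $i_1$ differ by $\binom p2>0$. \qed

\bigskip
\begin{center}
{\bf References}
\end{center}

\begin{enumerate}
\item M. Adams, C. McCrory, T. Shifrin, R. Varley, Invariants of Gauss maps of theta divisors, Proc. Sympos. Pure Math. 54, Amer. Math. Soc., 1993, 1--8.

\item V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko, Singularities of Differentiable Maps, Volume I, Birkh\"auser, 1985.

\item J.M. Boardman, Singularities of differentiable maps, Publ. Math. IH\'ES 33 (1967), 21--57.

\item M.V. Catalisano, A.V. Geramita, A. Gimigliano, B. Harbourne, J. Migliore, U. Nagel, Y.S. Shin, Secant varieties of the varieties of reducible hypersurfaces in $\PP^n$, arXiv:1502.00167.

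\item P.D. Gonz\'alez P\'erez, B. Teissier, Toric geometry and the Semple-Nash modification, RACSAM 108 (2014), 1--48.

\item D. Grigoriev, P.D. Milman, Nash resolution for binomial varieties as Euclidean division. A priori termination bound, polynomial complexity in essential dimension 2, Adv. Math. 231 (2012), 3389--3428.

\item J. Lin, J. Wethington, On the Thom-Boardman symbols for polynomial multiplication maps, Asian J. Math. 16 (2012), 367--386; arXiv:0902.1518.

\item R. Thom, Les singularit\'es des applications diff\'erentiables, Ann. Inst. Fourier 6 (1956), 43--87.

\item Y. Wang, J. Lin, M. Ge, A short note on the Thom-Boardman symbols of differentiable maps, arXiv:1106.3920.

\item J. Wethington, On computing the Thom-Boardman symbols for polynomial multiplication maps, Ph.D. dissertation, University of Georgia, 2002.
\end{enumerate}

\end{document}
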